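\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Optimal bounds for hereditary subgaussianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_1,\dots,X_n)$ be a random vector with bounded entries. Dodos and Tyros proved that $\sum_{i=1}^n\theta_iX_i$ is subgaussian essentially when its $p$-random subsums are. We determine the optimal constants in both directions of their theorem, up to absolute factors and for all values of the parameters. We also show that the optimal error term at subgaussianity level $C$ is $\exp(-(c+o(1))C^4)$, and we compute $c$ exactly. Finally, we show that the theorem does not extend to unbounded subgaussian entries.
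\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subgaussianity at a direction}

The tails of a real random variable $Y$ can be compared with gaussian tails by means of the norm
\[ \|Y\|_{\psi_2}\coloneqq\inf\big\{s>0:\ave\, e^{(Y/s)^2}\le 2\big\}. \]
Following \cite{DT}, we call a random vector $\bX=(X_1,\dots,X_n)$ \emph{$K$-subgaussian at the direction} $\bt\in\rr^n$ if $\|\langle\bt,\bX\rangle\|_{\psi_2}\le K\|\bt\|_2$. For $H\subseteq[n]\coloneqq\{1,\dots,n\}$, the vector $\bt_H$ is obtained from $\bt$ by replacing the coordinates outside $H$ with zeros. Throughout the paper $0<p<1$, $q\coloneqq1-p$, and $\mu_p(\{H\})=p^{|H|}q^{n-|H|}$ is the $p$-biased measure. We write
\[ P_p(\bX,\bt,C)\coloneqq\mu_p\big(\{H:\bX\text{ is $C$-subgaussian at the direction }\bt_H\}\big). \]

\subsection{The problem}

By a \emph{bounded pair} $(\bX,\bt)$ we mean a random vector with $[-1,1]$-valued entries and a nonzero vector of the same dimension. The dimension and the correlations of the entries are arbitrary. For $K,C>0$, $0<\eta<p$ and $0<\gamma<1$ set
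\begin{align*}
E(K,p,C)&\coloneqq\sup\big\{p-P_p(\bX,\bt,C):\|\langle\bt,\bX\rangle\|_{\psi_2}\le K\|\bt\|_2\big\},\\
C_1(K,p,\eta)&\coloneqq\inf\{C>0:E(K,p,C)\le\eta\},\\
C_2(K,p,\gamma)&\coloneqq\sup\big\{\|\langle\bt,\bX\rangle\|_{\psi_2}/\|\bt\|_2:P_p(\bX,\bt,K)\ge\gamma\big\},
\end{align*}
where the suprema are over all bounded pairs. Thus $C_1$ is the best constant inherited by a random subsum with probability at least $p-\eta$, and $C_2$ is the best constant in the converse implication.

The main theorem of Dodos and Tyros \cite[Theorem 1.1]{DT} says that $C_1$ and $C_2$ are finite. Their estimates \cite[Theorem 4.1 and Proposition 3.1]{DT} are
\begin{equation}\label{e:old}
C_1=O\Big(\frac{K+1}{p}\,\ln\frac4\eta\Big)\quad\text{and}\quad C_2=O\Big(\frac{K+\sqrt{\ln(2/\gamma)}}{p}\Big).
\end{equation}
They also showed that the threshold $p$ in the definition of $E$ cannot be raised. They left open the optimal dependence on $K,p,\gamma$ in the converse \cite[Remark 3.2]{DT}, and whether subgaussian entries suffice in the direct implication \cite[Subsection 5.3]{DT}. We are not aware of any later improvement of \eqref{e:old}.

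\subsection{The main result}

We determine both constants in the whole range of the parameters. The notation $A\asymp B$ means that $A/B$ lies between two positive absolute constants.

\begin{thm}\label{t:main}
Let $K>0$, and let $0<p<1$.
\begin{enumerate}
\item[(1)] Let $0<\eta<p$, and set $L\coloneqq\lfloor\ln\eta/\ln(pq)\rfloor$. Then
\begin{equation}\label{e:main1}
C_1(K,p,\eta)\asymp\sqrt p\,K+\sqrt{\frac{q}{q+\eta}}+\min\Big\{\big(p(K+1)L\big)^{1/3},\big(p(K+1)^2L\big)^{1/4}\Big\}.
\end{equation}
\item[(2)] Let $0<\gamma<1$. Then
\begin{equation}\label{e:main2}
C_2(K,p,\gamma)\asymp\frac{K}{\sqrt{p\max\{p,\gamma\}}}+\frac{\Phi(p,\gamma)}{p},
\end{equation}
where
\[ \Phi(p,\gamma)\coloneqq\begin{cases}
\sqrt{\ln\gamma/\ln(pq)}&\text{if }\gamma\le pq,\\
0&\text{if }\gamma>q\text{ and }\gamma\ge p,\\
\sqrt{pq(1-\gamma)/\gamma}&\text{otherwise.}\end{cases} \]
\end{enumerate}
\end{thm}

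Three special cases illustrate the difference from \eqref{e:old}. If $p\le1/2$, then $C_1(K,p,p/2)\asymp1+\sqrt p\,K$, so the constant does not deteriorate as $p\to0$. If $K\ge1$, then $C_1(K,1/2,\eta)\asymp K+\sqrt K\ln^{1/4}(1/\eta)$. If $p\le\gamma\le1/2$, then $C_2(K,p,\gamma)\asymp(K+1)/\sqrt{p\gamma}$.

Part (2) remains true for entries with $\|X_i\|_{\psi_2}\le1$ (Remark \ref{r:subg}), and so it answers the first question above. The second question has a negative answer, even for standard gaussian entries (Proposition \ref{p:unb}).

\subsection{The exact size of the error term}

For fixed $K$ and $p$, the first estimate in \eqref{e:old} gives an error term which is exponentially small in $C$. The true exponent is of order $C^4$, and its coefficient can be computed. Set
\[ \Lambda_p\coloneqq\frac{\ln(q/p)}{q-p}\ \text{ if }p\neq1/2,\qquad\Lambda_{1/2}\coloneqq2. \]

\begin{thm}\label{t:exact}
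For every $K>0$ and every $0<p<1$ we have
\begin{align}
\lim_{C\to\infty}\frac{-\ln E(K,p,C)}{C^4}&=\frac{(\ln2)^2\,\Lambda_p}{p\,(1+K\sqrt{\ln2})^2},\label{e:exact1}\\
\lim_{\gamma\to0}\frac{C_2(K,p,\gamma)}{\sqrt{\ln(1/\gamma)}}&=\frac1{p\sqrt{\Lambda_p\ln2}}.\label{e:exact2}
\end{align}
In particular, $E(K,p,C)>0$ for every $C$, and so the error term cannot be removed.
\end{thm}

Two-sided bounds on $E$ which are uniform in $K$ and $p$ are given in Theorem \ref{t:error}.

\subsection{Related results/Outline of the argument}

We take three ideas from \cite{DT}: applying bounded differences to the norm of a random subsum, conditioning on a large coordinate, and cancelling one coordinate by many tiny ones \cite[Example 4.2]{DT}. We also use a known estimate for bounded functions multiplied by random signs (see Astashkin and Lykov \cite[proof of Proposition 1]{AL}), and the inequality of Kearns and Saul \cite{KS,BK}, which is the source of $\Lambda_p$.

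The main new step is a stability argument. Suppose that $\|\bt\|_2=1$ and that the probability of success is smaller than $p$. We first show that $\bt$ has a large coordinate. The successful sets which miss this coordinate must then be rarer than the unsuccessful sets which contain it, and the latter have probability at most $(pq)^{cC^2}$. Consequently, success must remain unlikely even when we omit the largest coordinate and force the next $c'C^2$ coordinates into $H$. This shows that the rest of $\bt$ has $\ell_2$-norm $O(\sqrt p(K+1)/C)$, and that all but $O(C^2)$ of its coordinates are $O(p(K+1)/C^2)$. A second application of concentration turns these two bounds into the exponents $1/4$ and $1/3$ in \eqref{e:main1}. A single family of examples attains both.

For part (2) we pass to real numbers by duality. The gain in $p$ comes from applying a variance bound to the difference of the two sides of the subgaussianity inequality.

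\subsection{Structure of the paper}

Section \ref{s:back} contains notation and tools. Part (2) of Theorem \ref{t:main} and \eqref{e:exact2} are proved in Section \ref{s:two}, and part (1) and \eqref{e:exact1} in Section \ref{s:one}. Section \ref{s:com} treats unbounded entries and two refinements.

\section{Background material}\label{s:back}

\subsection{ \ }

The random set $H$ always has law $\mu_p$, and $\delta_i\coloneqq\mathbf 1_H(i)$. By $\varepsilon_i,\xi,\xi_i$ we denote independent uniform signs. We write $b_p(m,j)\coloneqq\binom mjp^j(1-p)^{m-j}$.

\subsection{ \ }

It is convenient to renormalize. Set $\kappa\coloneqq\sqrt{\ln2}$ and $\|Y\|\coloneqq\kappa\|Y\|_{\psi_2}$. By Jensen's inequality and the definition,
\begin{equation}\label{e:norm}
\|Y\|_{L_2}\le\|Y\|\le\|Y\|_{L_\infty}.
\end{equation}
Define $E^*,C_1^*,C_2^*$ in the same way as $E,C_1,C_2$, with $\|\cdot\|$ in place of $\|\cdot\|_{\psi_2}$. Then
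\begin{equation}\label{e:scale}
E(K,p,C)=E^*(\kappa K,p,\kappa C)\quad\text{and}\quad C_i(K,p,\cdot)=\kappa^{-1}C_i^*(\kappa K,p,\cdot).
\end{equation}
It is therefore enough to prove Theorem \ref{t:main} for $C_1^*$ and $C_2^*$.

\subsection{ \ }

Given $\bt\in\rr^n$ and vectors $x_1,\dots,x_n$ in a real normed space, we set
\[ S(H)\coloneqq\sum_{i\in H}\theta_ix_i,\qquad\sigma(H)\coloneqq\|\bt_H\|_2,\qquad\cG_C\coloneqq\{H:\|S(H)\|\le C\sigma(H)\}. \]
For a bounded pair we take $x_i=X_i$ with the renormalized norm.

\subsection{Concentration for the biased measure}

The Kearns--Saul inequality \cite{KS} (see \cite{BK} for a complete proof) states that $\ave\,e^{\lambda(\delta_1-p)}\le\exp(\lambda^2/(4\Lambda_p))$ for every $\lambda\in\rr$. We note that
\begin{equation}\label{e:Lambda}
e^{-\Lambda_p}\le\sqrt{pq}.
\end{equation}
Indeed, by symmetry we may assume that $p\le1/2$. Then $\Lambda_p\ge\max\{2,\ln(q/p)\}$, while $\ln(1/(pq))\le\ln(q/p)+\ln4$. We will use the following standard martingale estimates.

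\begin{prop}\label{p:conc}
Let $f$ be a real function on the subsets of $[n]$ with $|f(H\cup\{i\})-f(H)|\le c_i$ for all $H$ and $i$. Let $s,a,t>0$ with $\|\bc\|_2\le s$ and $\|\bc\|_\infty\le a$. Then
\begin{enumerate}
\item[(a)] $\mathrm{Var}(f)\le pq\|\bc\|_2^2$;
\item[(b)] $\mu_p(f-\ave f\ge t)\le\exp(-\Lambda_pt^2/s^2)$;
\item[(c)] $\mu_p(f-\ave f\ge t)\le\big(e\,pq\,s^2/(at)\big)^{t/a}$.
\end{enumerate}
\end{prop}

\begin{proof}
The Doob martingale of $f$ has increments $(\delta_i-p)d_i$, where $d_i$ is a function of $\delta_1,\dots,\delta_{i-1}$ and $|d_i|\le c_i$. This gives (a). The Kearns--Saul inequality, applied conditionally, gives $\ave\,e^{\lambda(f-\ave f)}\le\exp(\lambda^2s^2/(4\Lambda_p))$, and (b) follows by Markov's inequality.

For $\lambda\ge0$ and $|y|\le a$ we have $e^{\lambda y}\le1+\lambda y+y^2e^{\lambda a}/a^2$. Hence the probability in (c) is at most $\exp(-\lambda t+pqs^2e^{\lambda a}/a^2)$. If $at\ge pqs^2$ we choose $\lambda$ with $e^{\lambda a}=at/(pqs^2)$; otherwise (c) is trivial.
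\end{proof}

The constant $\Lambda_p$ is optimal in the following sense.

\begin{fact}\label{f:bin}
For every $\tau>0$ there is $\beta\in(0,1)\setminus\{p\}$ such that, for all large $m$,
\[ b_p(m,\lfloor\beta m\rfloor)>\exp\big(-(1+\tau)\Lambda_p(\beta-p)^2m\big). \]
\end{fact}

\begin{proof}
By Stirling's formula the left-hand side is $\exp(-(h(\beta)+o(1))m)$, where $h(\beta)=\beta\ln\frac\beta p+(1-\beta)\ln\frac{1-\beta}q$. If $p\ne1/2$, then $h(q)=\Lambda_p(q-p)^2$. If $p=1/2$, then $h(\beta)/(\beta-p)^2\to2$ as $\beta\to p$.
\end{proof}

We need two more classical facts. Cantelli's inequality states that
\begin{equation}\label{e:cant}
\mathbb P(Y\le t)\ge\gamma>0\quad\Longrightarrow\quad\ave Y\le t+\sqrt{\mathrm{Var}(Y)(1-\gamma)/\gamma}.
\end{equation}
The Berry--Esseen theorem concerns a sum of independent centered variables $Y_i$ with total variance $s^2>0$. It states that the distribution function of the sum is uniformly within $s^{-3}\sum_i\ave|Y_i|^3$ of that of $N(0,s^2)$ (see \cite{Sh} for a better constant).

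\subsection{Two constructions}

The following constructions are used in the lower bounds for both parts of Theorem \ref{t:main}.

\begin{examp}\label{x:flat}
Let $z>0$ and $n\ge z^2$. Take $\bt=(1,\dots,1)$ and $X_i=z/\sqrt n$ for every $i$. For $H\ne\emptyset$ we have $\|S(H)\|/\sigma(H)=z\sqrt{|H|/n}$. This ratio equals $z$ for $H=[n]$, and it converges in probability to $\sqrt p\,z$ as $n\to\infty$. Hence
\begin{equation}\label{e:flat}
C_1^*(K,p,\eta)\ge\sqrt p\,K\quad\text{and}\quad C_2^*(K,p,\gamma)\ge K/\sqrt p.
\end{equation}
\end{examp}

The next lemma abstracts \cite[Example 4.2]{DT}. It allows us to prescribe the full sum.

\begin{lem}\label{l:dust}
Let $(\bX,\bt)$ be a bounded pair in dimension $m$, let $z\in\rr$, and set
\[ T(H)\coloneqq pz+\sum_{i=1}^m(\delta_i-p)\theta_iX_i\qquad(H\subseteq[m]). \]
There are bounded pairs $(\bX^N,\bt^N)$ with $\langle\bt^N,\bX^N\rangle=z$ and $\|\bt\|_2\le\|\bt^N\|_2\to\|\bt\|_2$ whose families $\cG_C^N$ satisfy, for every $C>0$,
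\[ \mu_p\big(\|T\|<C\sigma\big)\le\liminf_{N\to\infty}\mu_p(\cG^N_C)\le\limsup_{N\to\infty}\mu_p(\cG_C^N)\le\mu_p\big(\|T\|\le C\sigma\big). \]
\end{lem}

\begin{proof}
Set $Y\coloneqq z-\langle\bt,\bX\rangle$ and $R\coloneqq|z|+\|\bt\|_1$. Append $N$ coordinates, each with weight $R/N$ and entry $Y/R$. If a set consists of $H\subseteq[m]$ and $j$ new coordinates, then its subsum is $T(H)+(j/N-p)Y$, and its weights have $\ell_2$-norm $(\sigma(H)^2+jR^2/N^2)^{1/2}$. The result follows because $j/N\to p$ in probability and there are finitely many $H$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: part (2)}\label{s:two}

\subsection{The upper bound}

It holds in every normed space, in the following explicit form.

\begin{prop}\label{p:conv}
Let $x_1,\dots,x_n$ belong to the unit ball of a real normed space, let $\|\bt\|_2=1$, and assume that $\mu_p(\cG_K)\ge\gamma$. Then
\begin{enumerate}
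\item[(i)] $p\|S([n])\|\le K+\sqrt{\ln(1/\gamma)/\Lambda_p}$;
\item[(ii)] $p\|S([n])\|\le K\min\{1,2\sqrt{p/\gamma}\}+\sqrt{pq(1-\gamma)/\gamma}$;
\item[(iii)] $p\|S([n])\|\le16K\sqrt p$, provided that $\gamma>q$ and $\gamma\ge p$.
\end{enumerate}
\end{prop}

By \eqref{e:Lambda}, these three estimates give the upper bound in \eqref{e:main2} in the three ranges of $\gamma$.

\begin{proof}
Choose a linear functional $\phi$ of norm at most one with $\phi(S([n]))=\|S([n])\|$. Set $a_i\coloneqq\theta_i\phi(x_i)$ and $Y\coloneqq\sum_i\delta_ia_i$. Then $|a_i|\le|\theta_i|$, $\ave Y=p\|S([n])\|$, and
\[ |Y(H)|\le K\sigma(H)\le K\qquad\text{for every }H\in\cG_K. \]
Part (i) follows from Proposition \ref{p:conc}(b) applied to $-Y$.
\medskip

\noindent\textit{Part} (ii): By \eqref{e:cant} we have $\ave Y\le K+\sqrt{pq(1-\gamma)/\gamma}$. Next, the function $Y-K\sigma$ is nonpositive on $\cG_K$, and its $i$-th difference is at most $(K+1)|\theta_i|$ in absolute value. Since $\ave\sigma\le\sqrt p$, Proposition \ref{p:conc}(a) and \eqref{e:cant} give
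\[ \ave Y\le K\sqrt p+(K+1)\sqrt{pq(1-\gamma)/\gamma}\le2K\sqrt{p/\gamma}+\sqrt{pq(1-\gamma)/\gamma}. \]

\noindent\textit{Part} (iii): Suppose first that for some $i$ there is no $H\not\ni i$ with both $H$ and $H\cup\{i\}$ in $\cG_K$. Then $\mu_p(\cG_K)\le\max\{p,q\}$. The assumptions on $\gamma$ force $p>q$ and $\cG_K=\{H:i\in H\}$. Thus $[n]\in\cG_K$, and $\|S([n])\|\le K$.

Otherwise $|a_i|\le2K$ for every $i$. Let $s^2\coloneqq\mathrm{Var}(Y)$ and note that $\gamma\ge1/2$. If $s>0$, the Berry--Esseen theorem yields
\[ \frac12\le\mu_p(|Y|\le K)\le\frac{2K}{s\sqrt{2\pi}}+\frac{4K}s\le\frac{5K}s. \]
Hence $s\le10K$. By \eqref{e:cant} we get $0\le\ave Y\le11K$, and so $\ave Y^2\le(15K)^2$. The complement of $\cG_K$ has measure at most $1-\gamma<p$. Splitting the expectation and using the Cauchy--Schwarz inequality, we conclude that $\ave Y\le K\,\ave\sigma+15K\sqrt p\le16K\sqrt p$.
\end{proof}

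\subsection{The lower bound}

Write $C_2^*=C_2^*(K,p,\gamma)$ and $\Phi=\Phi(p,\gamma)$.
\medskip

\noindent\textit{Step 1: the first term of \eqref{e:main2}.} For $\gamma>1/2$ we use \eqref{e:flat}. Let $\gamma\le1/2$, and set $m\coloneqq\lceil2\gamma/p\rceil\le3\max\{p,\gamma\}/p$. Apply Lemma \ref{l:dust} with $\theta_i=1$, $X_i=0$ and $z=K/(2p)$. Then $\|T(H)\|=K/2<K\sigma(H)$ for every $H\neq\emptyset$, and $1-q^m\ge1-e^{-2\gamma}>\gamma$. Therefore
\[ C_2^*\ge\frac z{\sqrt m}\ge\frac{K}{2\sqrt{3p\max\{p,\gamma\}}}. \]

\noindent\textit{Step 2: a binomial criterion.} We claim that for $r\in\{p,q\}$, $m\ge1$ and $0\le j\le m$,
\begin{equation}\label{e:crit}
b_r(m,j)>\gamma\quad\Longrightarrow\quad p\,C_2^*\ge|j-rm|/\sqrt m.
\end{equation}
Replacing $j$ by $m-j$ if necessary, we may assume that $r=p$. Let $\theta_i=X_i=1$ for $i\in[m]$. If $j=0$, this pair itself proves the claim, because $\emptyset\in\cG_K$. If $j\ge1$, apply Lemma \ref{l:dust} with $z=m-j/p$. Then $T(H)=|H|-j$, so $\|T(H)\|<K\sigma(H)$ whenever $|H|=j$. Hence $C_2^*\ge|z|/\sqrt m$, as claimed.
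\medskip

\noindent\textit{Step 3: we have $p\,C_2^*\ge\Phi/4$.} Set $r\coloneqq\min\{p,q\}$, so that $pq<r\le2pq$. The following cases cover all $\gamma$ with $\Phi>0$. In the first three we use \eqref{e:crit}.
\begin{enumerate}
\item[$\bullet$] If $\gamma\le pq$, take $j=m=\lfloor\Phi^2\rfloor\ge\Phi^2/2$. Then $r^m>(pq)^m\ge\gamma$, and $(1-r)\sqrt m\ge\Phi/4$.
\item[$\bullet$] If $pq<\gamma\le1/8$, take $j=1$ and $m=\lceil2\gamma/r\rceil$. Then $2\gamma\le mr<4\gamma\le1/2$. Hence $b_r(m,1)\ge mr(1-mr)>\gamma$, and $(1-mr)/\sqrt m\ge\frac14\sqrt{r/\gamma}\ge\Phi/4$.
\item[$\bullet$] If $\max\{pq,1/8\}<\gamma<1-r$, take $j=0$ and the largest $m\ge1$ with $mr<1-\gamma$. Then $b_r(m,0)\ge1-mr>\gamma$, and $r\sqrt m\ge\sqrt{r(1-\gamma)/2}\ge\Phi/4$.
\item[$\bullet$] If $\gamma=q\ge p$, then $\Phi=p$. The one-dimensional pair $\theta_1=X_1=1$ shows that $C_2^*\ge1$.
\end{enumerate}
This completes the proof of part (2) of Theorem \ref{t:main}.

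\begin{rem}\label{r:subg}
Formula \eqref{e:main2} also holds if the entries are only required to satisfy $\|X_i\|_{\psi_2}\le1$, as in \cite[Proposition 3.1]{DT}. The upper bound is covered by Proposition \ref{p:conv}. For the lower bound, multiply the entries of the bounded examples by $\kappa$.
\end{rem}

\subsection{Proof of \eqref{e:exact2}}

Fix $\tau>0$, let $\beta$ be as in Fact \ref{f:bin}, and set
\[ m\coloneqq\Big\lfloor\frac{\ln(1/\gamma)}{(1+\tau)\Lambda_p(\beta-p)^2}\Big\rfloor. \]
For small $\gamma$ we may apply \eqref{e:crit} with $r=p$ and $j=\lfloor\beta m\rfloor$. As $\gamma\to0$, this gives
\[ p\,C_2^*\ge(1-o(1))\sqrt{\frac{\ln(1/\gamma)}{(1+\tau)\Lambda_p}}. \]
Since $\tau$ is arbitrary, \eqref{e:exact2} follows from Proposition \ref{p:conv}(i) and \eqref{e:scale}.

\section{Proof of Theorem \ref{t:main}: part (1)}\label{s:one}

\subsection{ \ }

We will derive part (1) from the following estimate of the error term.

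\begin{thm}\label{t:error}
Let $K>0$, let $0<p<1$, and set
\[ B\coloneqq K+1\quad\text{and}\quad M=M(C)\coloneqq\max\Big\{\frac{C^3}{pB},\frac{C^4}{pB^2}\Big\}. \]
\begin{enumerate}
\item[(i)] If $C\ge200(1+\sqrt p\,K)$, then $E^*(K,p,C)\le(pq)^{M/4000}$.
\item[(ii)] If $C\ge1+\sqrt p\,K$, then $E^*(K,p,C)\ge(pq)^{34M}$.
\end{enumerate}
\end{thm}

In both cases $C\ge\max\{1,\sqrt p\,B\}$, and so $M\ge C^2\ge1$. We begin with the extremal example.

\begin{examp}\label{x:ext}
Let $0<\tau\le1$, let $a>0$, and let $m\ge1$ and $0\le j_0\le m$ be integers with
\begin{equation}\label{e:cond}
C^2a^2\max\Big\{(1+\tau)pm,\frac{4C^2}{\tau^2}\Big\}<p^2B^2\quad\text{and}\quad a|j_0-pm|>C\sqrt{1+a^2m}.
\end{equation}
We claim that
\begin{equation}\label{e:ext}
E^*(K,p,C)\ge p\,b_p(m,j_0).
\end{equation}
Apply Lemma \ref{l:dust} in dimension $m+1$ with $\bt=(1,a,\dots,a)$, $\bX=(-1,\xi,\dots,\xi)$ and $z=K$. The resulting pairs satisfy $\|\langle\bt^N,\bX^N\rangle\|=K\le K\|\bt^N\|_2$. Writing $j=|H\setminus\{1\}|$, we have $T(H)=pB-\delta_1+a(j-pm)\xi$. By \eqref{e:norm},
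\[ \|T(H)\|\ge\max\{|pB-\delta_1|,\,a|j-pm|\}. \]
Suppose that $1\notin H$, so that $\sigma(H)=a\sqrt j$. If $j$ does not exceed the maximum in \eqref{e:cond}, then $C\sigma(H)<pB$. If it does, then $j-pm>\tau j/2>C\sqrt j$. Thus $\|T(H)\|>C\sigma(H)$ for \emph{every} $H\not\ni1$. By the second condition in \eqref{e:cond}, the same inequality holds when $1\in H$ and $j=j_0$. Hence $\mu_p(\|T\|\le C\sigma)\le p-p\,b_p(m,j_0)$, and \eqref{e:ext} follows.
\end{examp}

\begin{proof}[Proof of part \emph{(ii)} of Theorem \emph{\ref{t:error}}]
Take $\tau=1$, $m=\lfloor32M\rfloor+1$ and $a=4C/m$, and choose $j_0\in\{0,m\}$ with $|j_0-pm|\ge m/2$. The first condition in \eqref{e:cond} amounts to $m>32C^4/(pB^2)$ and $m>8C^3/(pB)$, and these are true. The second holds since $a|j_0-pm|\ge2C$ and $a^2m=16C^2/m<1$. By \eqref{e:ext}, we obtain $E^*(K,p,C)\ge(pq)^{m+1}\ge(pq)^{34M}$.
\end{proof}

\subsection{A deviation estimate}

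Call a sequence $x_1,\dots,x_n$ in the unit ball of a real normed space \emph{admissible} if
\[ \ave_\varepsilon\Big\|\sum_{i=1}^n\varepsilon_ic_ix_i\Big\|\le2\|\bc\|_2\qquad\text{for every }\bc\in\rr^n. \]
All the upper bounds in this section hold for every admissible sequence. Boundedness enters only through the next fact, which is known up to the value of the constant \cite{AL}.

\begin{fact}\label{f:adm}
Every sequence of $[-1,1]$-valued random variables is admissible for $\|\cdot\|$.
\end{fact}

\begin{proof}
Let $\|\bc\|_2=1$, set $W\coloneqq\sum_i\varepsilon_ic_iX_i$, and let $g$ be an independent standard gaussian. For every value of $\bX$ we have $\ave_\varepsilon e^{W^2/4}=\ave_g\ave_\varepsilon e^{gW/\sqrt2}\le\ave_ge^{g^2/4}=\sqrt2$. Now fix the signs and set $A\coloneqq\ave_{\bX}e^{W^2/4}\ge1$. By Jensen's inequality $\ave_{\bX}e^{W^2/(4A)}\le A^{1/A}\le2$, and so $\|W\|_{\psi_2}^2\le4A$. Hence $\ave_\varepsilon\|W\|^2\le4\sqrt2\ln2<4$.
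\end{proof}

From now on we fix an admissible sequence and a vector $\bt$ with $\|\bt\|_2=1$ and $\|S([n])\|\le K$. After changing signs, reordering and appending zeros, we may assume that $\theta_1\ge\theta_2\ge\dots\ge0$ and that $n$ is as large as needed. For $J\subseteq[n]$ set
\[ D_J(H)\coloneqq\Big\|\sum_{i\in J}(\delta_i-p)\theta_ix_i\Big\|. \]
This function depends only on $H\cap J$, and Proposition \ref{p:conc} applies to it with $\bc=\bt_J$. Since $S(H)=pS([n])+\sum_i(\delta_i-p)\theta_ix_i$, we have
\begin{equation}\label{e:split}
\|S(H)\|\le pK+\sum_{i\notin J}|\delta_i-p|\theta_i+D_J(H).
\end{equation}

\begin{lem}\label{l:dev}
For every $J\subseteq[n]$ we have $\ave D_J\le3\sqrt{pq}\,\sigma(J)$ and $\ave D_J^2\le10pq\,\sigma(J)^2$.
\end{lem}

\begin{proof}
Let $(\delta_i')$ be an independent copy of $(\delta_i)$. By symmetrization and admissibility,
\[ \ave D_J\le\ave\Big\|\sum_{i\in J}\varepsilon_i(\delta_i-\delta_i')\theta_ix_i\Big\|\le2\,\ave\Big(\sum_{i\in J}(\delta_i-\delta'_i)^2\theta_i^2\Big)^{1/2}\le2\sqrt{2pq}\,\sigma(J). \]
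The second estimate follows from the first and Proposition \ref{p:conc}(a).
\end{proof}

\subsection{The stability argument}\label{ss:stab}

In this subsection and the next we assume that $C\ge200(1+\sqrt p\,K)$. We first show that there is no error term unless $\bt$ has a large coordinate.

\begin{lem}\label{l:spread}
If $\theta_1\le1/10$, then $\mu_p(\cG_C)\ge p$.
\end{lem}

\begin{proof}
\textit{Case 1: $p>1/2$.} The variable $\sigma^2$ has mean $p$ and variance at most $q\theta_1^2\le q/100$. By Chebyshev's inequality,
\begin{equation}\label{e:dense}
\mu_p(\sigma<1/2)\le q/2.
\end{equation}
By Lemma \ref{l:dev}, we also have $\mu_p(D_{[n]}>5)\le q/2$. Outside these two events, \eqref{e:split} gives $\|S(H)\|\le(2pK+10)\sigma(H)\le C\sigma(H)$.
\medskip

\noindent\textit{Case 2: $p\le1/2$ and $\theta_2^2<p/100$.} The sum $\sum_{i\ge2}\delta_i\theta_i^2$ has mean at least $3p/4$ and variance at most $p^2/100$. Hence $\mu_p(\sigma<\sqrt p/2)\le1/25$. Moreover, $\mu_p(D_{[n]}>9\sqrt p)\le1/3$. So, with probability greater than $1/2$,
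\[ \|S(H)\|\le pK+9\sqrt p\le(2\sqrt p\,K+18)\sigma(H)\le C\sigma(H). \]

\noindent\textit{Case 3: $p\le1/2$ and $\theta_2^2\ge p/100$.} Let $J\coloneqq\{3,\dots,n\}$. The events $H\cap\{1,2\}\ne\emptyset$ and $D_J\le9\sqrt p$ are independent, so their intersection has probability at least $\frac23p(2-p)\ge p$. On this intersection $\sigma(H)\ge\sqrt p/10$, and by \eqref{e:split},
\[ \|S(H)\|\le pK+2\sigma(H)+2p+9\sqrt p\le(10\sqrt p\,K+112)\sigma(H)\le C\sigma(H).\qedhere \]
\end{proof}

Now assume that $\mu_p(\cG_C)<p$, and set
\[ u\coloneqq\mu_p(H\notin\cG_C\mid1\in H),\qquad v\coloneqq\mu_p(H\in\cG_C\mid1\notin H),\qquad\rho\coloneqq\sigma(\{2,\dots,n\}). \]
By Lemma \ref{l:spread} we have $\theta_1>1/10$. Also $\rho>0$, since otherwise every set would belong to $\cG_C$. By the definitions,
\begin{equation}\label{e:uv}
0<p-\mu_p(\cG_C)=pu-qv\le u.
\end{equation}
Apply \eqref{e:split} with $J=\{2,\dots,n\}$, and note that $\ave D_J\le3/2$. If $1\in H$ and $H\notin\cG_C$, we get
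\[ D_J(H)-\ave D_J\ge C\theta_1-pK-3\ge C/20. \]
Since $D_J$ is independent of $\delta_1$, Proposition \ref{p:conc}(b) and \eqref{e:Lambda} yield
\begin{equation}\label{e:u}
u\le\exp\Big(-\frac{\Lambda_p(C\theta_1-pK-3)^2}{\rho^2}\Big)\le(pq)^{C^2/(800\rho^2)}.
\end{equation}
By \eqref{e:uv}, the number $v$ is very small too. This imposes the following restriction on $\bt$.

\begin{prop}\label{p:stab}
Assume that $\mu_p(\cG_C)<p$. Let $k$ be an integer with $2\le k\le C^2/1600$, and set
\[ I\coloneqq\{2,\dots,k+1\},\qquad J\coloneqq\{k+2,\dots,n\},\qquad w\coloneqq\big(\sigma(I)^2+p\,\sigma(J)^2\big)^{1/2}. \]
Then $\sqrt p\,\rho\le w$ and
\begin{equation}\label{e:stab}
w\,\big(C\sqrt{1-k^{-1/2}}-\sqrt k-6\big)<pB.
\end{equation}
\end{prop}

\begin{proof}
The first inequality holds because $\rho^2=\sigma(I)^2+\sigma(J)^2$; in particular, $w>0$. Condition on the event $H\cap[k+1]=I$. Then $\sigma(H)^2$ has mean $w^2$. Since $\theta_i^2\le\sigma(I)^2/k$ for $i\in J$, its variance is at most
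\[ p\sum_{i\in J}\theta_i^4\le\frac{\sigma(I)^2\cdot p\,\sigma(J)^2}{k}\le\frac{w^4}{4k}. \]
So $\sigma(H)\ge w\sqrt{1-k^{-1/2}}$ with conditional probability at least $3/4$. By Lemma \ref{l:dev}, we have $D_J\le6w$ with conditional probability at least $1/2$. Both inequalities therefore hold with conditional probability at least $1/4$, and in that case \eqref{e:split} gives
\[ \|S(H)\|\le pK+p\theta_1+\sqrt k\,\sigma(I)+6w\le pB+(\sqrt k+6)w. \]
Suppose that \eqref{e:stab} fails. Then the last expression is at most $Cw\sqrt{1-k^{-1/2}}\le C\sigma(H)$, and so $v\ge p^k/4$. Using $pq\le1/4$, $\rho\le1$ and \eqref{e:u}, we obtain
\[ qv\ge qp^k/4\ge(pq)^{2k}\ge(pq)^{C^2/800}\ge u. \]
This contradicts \eqref{e:uv}.
\end{proof}

\subsection{Proof of part (i) of Theorem \ref{t:error}}

We may assume that $\mu_p(\cG_C)<p$. By \eqref{e:uv}, it is enough to show that $u\le(pq)^{M/4000}$. Apply Proposition \ref{p:stab} with $k\coloneqq\lfloor C^2/1600\rfloor$. Since $C\ge200$, we have $k\ge25$ and $C/50\le\sqrt k\le C/40$. The bracket in \eqref{e:stab} is then at least $C/2$, and so
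\[ w\le\frac{2pB}C\quad\text{and}\quad\rho\le s\coloneqq\frac{2\sqrt p\,B}{C}. \]
Substituting in \eqref{e:u}, we get
\begin{equation}\label{e:quartic}
u\le(pq)^{C^4/(3200pB^2)}.
\end{equation}

Next, with $I$ and $J$ as in Proposition \ref{p:stab},
\[ \sum_{i\in I}\theta_i\le\sqrt k\,w\le\frac{pB}{20}\quad\text{and}\quad\max_{i\in J}\theta_i\le\frac w{\sqrt k}\le a\coloneqq\frac{100pB}{C^2}. \]
If $1\in H$ and $H\notin\cG_C$, then \eqref{e:split} gives
\[ D_J(H)-\ave D_J\ge\frac C{10}-pK-1-\frac{pB}{20}-\frac32\ge t\coloneqq\frac C{20}. \]
Since $C\ge200\sqrt p\,B$, we have
\[ \frac{e\,pq\,s^2}{at}=\frac{4e}5\cdot\frac{pqB}C\le\sqrt{pq}\quad\text{and}\quad\frac ta=\frac{C^3}{2000pB}. \]
By Proposition \ref{p:conc}(c), it follows that $u\le(pq)^{C^3/(4000pB)}$. Together with \eqref{e:quartic}, this completes the proof of Theorem \ref{t:error}.

\subsection{Proof of \eqref{e:exact1}}

Fix $K$ and $p$, and let $C\to\infty$. By \eqref{e:scale}, we have to show that
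\[ -\ln E^*(K,p,C)=(1+o(1))\frac{\Lambda_pC^4}{pB^2}. \]
If $\mu_p(\cG_C)<p$, then Proposition \ref{p:stab} with $k=\lfloor C\rfloor$ gives $\rho\le(1+o(1))\sqrt p\,B/C$, uniformly in $\bt$ and $x_1,\dots,x_n$. In particular, $\theta_1=1-o(1)$. By \eqref{e:uv} and the first inequality in \eqref{e:u},
\[ E^*(K,p,C)\le\exp\Big(-(1-o(1))\frac{\Lambda_pC^4}{pB^2}\Big). \]

For the reverse inequality fix $0<\tau\le1$, let $\beta$ be as in Fact \ref{f:bin}, and set
\[ m\coloneqq\Big\lceil\frac{(1+\tau)^4C^4}{(\beta-p)^2pB^2}\Big\rceil,\qquad a\coloneqq\frac{(1+\tau)C}{|\beta-p|\,m},\qquad j_0\coloneqq\lfloor\beta m\rfloor. \]
Then $a^2m\le pB^2/((1+\tau)^2C^2)$ and $a|j_0-pm|\ge(1+\tau)C-a$. For large $C$ the maximum in \eqref{e:cond} equals $(1+\tau)pm$, and both conditions in \eqref{e:cond} hold. By \eqref{e:ext} and Fact \ref{f:bin},
\[ -\ln E^*(K,p,C)\le\big((1+\tau)^5+o(1)\big)\frac{\Lambda_pC^4}{pB^2}. \]
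Letting $\tau\to0$ proves \eqref{e:exact1}. The last assertion of Theorem \ref{t:exact} follows because $E$ is nonincreasing in $C$.

\subsection{Completion of the proof of Theorem \ref{t:main}}\label{ss:end}

Write $C_1^*=C_1^*(K,p,\eta)$, set $\nu\coloneqq q+\eta$, and let $\Psi$ be the minimum appearing in \eqref{e:main1}. Then
\[ M(\Psi)=L\quad\text{and}\quad(pq)^{L+1}<\eta\le(pq)^L. \]

\noindent\textit{Step 1: the upper bound.} Suppose first that $\eta\le q$, so that $\sqrt{q/\nu}\asymp1$. Set $C\coloneqq200(1+\sqrt p\,K+\Psi)$. Then $M(C)\ge\max\{200^3L,C^2\}\ge4000(L+1)$. By Theorem \ref{t:error}(i), we get $E^*(K,p,C)\le\eta$.

Suppose next that $\eta>q$, which forces $p>1/2$. We have $\mu_p(\sigma<1/10)\le q$. Indeed, if $\theta_1>1/10$ this event implies that $1\notin H$, and otherwise we use \eqref{e:dense}. By Lemma \ref{l:dev}, we also have $\mu_p(D_{[n]}>\sqrt{10q/\eta})\le\eta$. Since $1-q-\eta=p-\eta$ and $\nu\le2\eta$, inequality \eqref{e:split} shows that
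\[ C_1^*\le10\big(pK+\sqrt{20q/\nu}\big). \]

\noindent\textit{Step 2: the first two terms of the lower bound.} By \eqref{e:flat}, we have $C_1^*\ge\sqrt p\,K$. We show that
\begin{equation}\label{e:second}
C_1^*\ge\sqrt{q/(12\nu)}.
\end{equation}
Take $\bX=(\xi_1,-\xi_1,\dots,\xi_n,-\xi_n)$ and $\bt=(1,\dots,1)$, so that the full sum vanishes. If $H$ contains exactly one element from $j$ of the pairs $\{2i-1,2i\}$, then $\|S(H)\|\ge\sqrt j$ by \eqref{e:norm}. As $n\to\infty$, we have $j/n\to2pq$ and $|H|/n\to2p$ in probability. Hence $C_1^*\ge\sqrt q$, which proves \eqref{e:second} when $\nu\ge1/10$.

If $\nu<1/10$, set $m\coloneqq\lceil2\nu/q\rceil\le3\nu/q$, and apply Lemma \ref{l:dust} with $\theta_i=X_i=1$ and $z=0$. For $H\ne[m]$ we have $\|T(H)\|=\big||H|-pm\big|\ge1-qm\ge1/2$. So, for every $C<1/(2\sqrt m)$,
\[ \mu_p(\|T\|\le C\sigma)\le p^m\le e^{-2\nu}<1-\nu=p-\eta. \]
Thus $C_1^*\ge1/(2\sqrt m)$, and \eqref{e:second} follows.
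\medskip

\noindent\textit{Step 3: the third term.} We may assume that $L\ge1$. Then $\eta\le q$, and by Step 2 the constant $C_1^*$ is at least an absolute multiple of $1+\sqrt p\,K$. Hence we may also assume that $C\coloneqq\Psi/4\ge1+\sqrt p\,K$. Since $M(C)\le L/64$, Theorem \ref{t:error}(ii) gives
\[ E^*(K,p,C)\ge(pq)^{34L/64}>(pq)^L\ge\eta. \]
Therefore $C_1^*\ge\Psi/4$, and Theorem \ref{t:main} is proved.

\section{Comments}\label{s:com}

\subsection{Unbounded entries}

The next proposition answers the question in \cite[Subsection 5.3]{DT}. It shows that no rate of tail decay can replace boundedness in the direct implication.

\begin{prop}\label{p:unb}
Let $Y$ be a symmetric subgaussian random variable which is not essentially bounded. Then there are random vectors $\bX^n$ in $\rr^{2n}$, with all entries distributed as $Y$, such that for $\mathbf 1=(1,\dots,1)$ we have $\langle\mathbf1,\bX^n\rangle=0$ and
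\[ \lim_{n\to\infty}P_p(\bX^n,\mathbf1,C)=0\qquad\text{for all }0<p<1\text{ and }C>0. \]
\end{prop}

\begin{proof}
Set $\bX^n\coloneqq(Y\xi_1,-Y\xi_1,\dots,Y\xi_n,-Y\xi_n)$, with the signs independent of $Y$. Let $j$ be the number of pairs $\{2i-1,2i\}$ which meet $H$ in exactly one element. With probability tending to one we have $j\ge pqn$; fix such a set $H$. The subsum $W\coloneqq\langle\mathbf1_H,\bX^n\rangle$ is distributed as $Y(\xi_1+\dots+\xi_j)$. Setting $R\coloneqq2C/(pq)$, we see that $|W|\ge2Cn$ with probability at least $2^{-n}\,\mathbb P(|Y|\ge R)$. Since $\mathbb P(|Y|\ge R)>0$, for large $n$ we have
\[ \ave\exp\Big(\frac{W^2}{2nC^2}\Big)\ge\mathbb P(|Y|\ge R)\,(e^2/2)^n>2. \]
Hence $\|W\|_{\psi_2}>C\sqrt{2n}\ge C\|\mathbf1_H\|_2$.
\end{proof}

For subgaussian entries there is a substitute in terms of the subexponential norm $\|Y\|_{\psi_1}\coloneqq\inf\{s>0:\ave\,e^{|Y|/s}\le2\}$.

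\begin{prop}
Let $K>0$ and $0<\eta<p<1$. Assume that $\|X_i\|_{\psi_2}\le1$ for every $i$, and that $\|\langle\bt,\bX\rangle\|_{\psi_1}\le K\|\bt\|_2$. Then $\|\langle\bt_H,\bX\rangle\|_{\psi_1}\le C\|\bt_H\|_2$ with probability at least $p-\eta$, where $C$ is an absolute multiple of the right-hand side of \eqref{e:main1}.
\end{prop}

\begin{proof}
The upper bounds of Section \ref{s:one} use only admissibility, so it suffices to verify it for the norm $\frac12\|\cdot\|_{\psi_1}$. From $|x|/2\le x^2/2+1/8$ we get $\ave\,e^{|X_i|/2}\le\sqrt2\,e^{1/8}<2$, and so $\|X_i\|_{\psi_1}\le2$. Let $\|\bc\|_2=1$ and $W\coloneqq\sum_i\varepsilon_ic_iX_i$. As in Fact \ref{f:adm}, Jensen's inequality gives $\|W\|_{\psi_1}\le\ave_{\bX}e^{|W|}$. By convexity,
\[ \ave_\varepsilon\|W\|_{\psi_1}\le2\,\ave\exp\Big(\frac12\sum_ic_i^2X_i^2\Big)\le2\sum_ic_i^2\,\ave\,e^{X_i^2/2}\le2\sqrt2<4.\qedhere \]
\end{proof}

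\subsection{Flat directions}

Let $(\bX,\bt)$ be a bounded pair with $\|\bt\|_2=1$, $\|\bt\|_\infty\le\alpha$ and $\|S([n])\|\le K$. Chebyshev's inequality gives $\mu_p(\sigma^2<p/2)\le4\alpha^2/p$. By Lemma \ref{l:dev} and \eqref{e:split}, for every $\lambda>0$ we have
\[ \mu_p(\cG_C)\ge1-\frac{10}{\lambda^2}-\frac{4\alpha^2}p\qquad\text{where }C=\sqrt2\,(\sqrt p\,K+\lambda). \]
Thus, for sufficiently flat directions, no negative power of $p$ is needed in the constant even when the required probability is close to one. This should be contrasted with \cite[Proposition 4.8(i) and Remark 4.10]{DT}.

\subsection{The coefficient of $K$}

If $1/p$ is an integer, then $\mu_p(\sigma^2\ge p)\ge p$ for every unit vector $\bt$. This is a classical observation: in a random coloring of $[n]$ with $1/p$ colors, each class has law $\mu_p$, and some class satisfies $\sigma^2\ge p$. Combining it with Lemma \ref{l:dev}, \eqref{e:split} and \eqref{e:flat}, we obtain
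\[ \sqrt p\,K\le C_1^*(K,p,\eta)\le\sqrt p\,K+\sqrt{10/\eta}. \]
So $C_1(K,p,\eta)/K\to\sqrt p$ as $K\to\infty$. A recent preprint of Liu \cite{Li} gives a computer-assisted proof that $\mu_p(\sigma^2\ge p)\ge p$ for all $p\le1/3$, which extends this conclusion to that range. None of our theorems depends on it.

\end{document}
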